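# Iterating symmetric extensions by moving the generic filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Karagila's theorem that a finite support iteration of symmetric systems produces a tower of models of ZF in which each successor step is the prescribed symmetric extension. Earlier proofs compute in an iterated semidirect product acting on names. We observe that, on the orbit of one generic filter, the automorphisms move the coordinates independently. A direct sum of groups therefore suffices, and the computations disappear. The same method proves Karagila's preservation theorems and his application to Kinna–Wagner principles.

## 1. Previous work and what is new

Karagila [K] introduced symmetric iterations and their classes of names $\mathsf{IS}_\alpha$. His main result, Theorem A below, says that these names yield models of ZF and that the construction does iterate symmetric extensions. The proof develops generic semidirect products, a generic form of normality for supports, and two factorization lemmas.

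The simplest treatment I know is that of Karagila and Schilhan [KS, §§3–4], presented for finite supports by Holy and Schilhan [HoS, §4]. They redefine the iteration as a single symmetric system. Their argument needs:

- twisted formulas for products, inverses and conjugates of sequences of names;
- a coherence condition between the coordinates of each subgroup;
- proofs that the iterated filter is normal at successor and limit stages;
- translations of symmetric names in both directions.

Their theory also covers other supports, choiceless ground models and symmetrically generic filters. I do not treat these, or the productive variant in [K, §8].

**What is new** is a proof that uses none of the four items above. Section 3 constructs the whole tower, proves ZF, and identifies the successor steps. It has no limit case and does not use tenacity. Its only group theory is that conjugation in a direct sum is coordinatewise. Section 4 shows that the models are exactly Karagila's and proves the remaining clauses, so the theorem is obtained for his original names. Sections 5 and 6 derive the consequences and are not needed for Theorem A.

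Only textbook facts about forcing are assumed. Describing a symmetric extension by definability inside $V[G]$ goes back to Grigorieff [G]. Moving generic filters is a familiar device in particular models; see, for example, [HaS, §2]. The contribution here is to base the general iteration theorem on the direct sum action of Lemma 1.

## 2. The theorem

As usual, we speak of generic filters over a countable transitive model $V$ of ZFC. The forcing language has a predicate for $V$, and we use mixing and the maximal principle freely.

A *symmetric system* $S=(Q,\mathcal G,\mathcal F)$ consists of a forcing $Q$, a group $\mathcal G$ of automorphisms of $Q$, and a family $\mathcal F\ni\mathcal G$ of subgroups closed under finite intersections and conjugation. Closure under supergroups plays no role. The system is *tenacious* if densely many conditions are each fixed by some member of $\mathcal F$.

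A name is *symmetric* if some member of $\mathcal F$ fixes it. For a transitive model $M\ni S$ of ZF, let $\mathsf{HS}^M$ be its class of hereditarily symmetric names. This class is closed under $\mathcal G$. The symmetric extension by a generic $c\subseteq Q$ is $M[c]_S=\{\tau^c:\tau\in\mathsf{HS}^M\}$.

Let $\langle P_\alpha:\alpha\le\delta\rangle$ be the finite support iteration of the $\dot Q_\alpha$, where $\dot S_\alpha=(\dot Q_\alpha,\dot{\mathcal G}_\alpha,\dot{\mathcal F}_\alpha)$ is forced by $P_\alpha$ to be a symmetric system. A coordinate $p(\alpha)$ is a name forced to lie in $\dot Q_\alpha$, and coordinates forced to be equal are identified. For generic $G\subseteq P_\delta$, write $G_\alpha$ for its restriction to $P_\alpha$ and $G(\alpha)=\{p(\alpha)^G:p\in G\}$ for its $\alpha$th coordinate. The coordinates determine $G$.

If $\Vdash_\alpha\dot\pi\in\dot{\mathcal G}_\alpha$, the *elementary automorphism* $\varphi=\varphi_{\dot\pi}$ is defined by recursion on $\beta$:
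$$
(\varphi p)(\beta)=\begin{cases}p(\beta)&\beta<\alpha,\\ \dot\pi(p(\alpha))&\beta=\alpha,\\ \varphi(p(\beta))&\beta>\alpha.\end{cases}
$$
In the last line $\varphi$ acts on $P_\beta$-names. We always assume:

**(I)** $\Vdash_\beta\varphi\dot S_\beta=\dot S_\beta$ for every $\beta<\delta$ and every elementary automorphism $\varphi$ of $P_\beta$.

This lets the recursion continue. By induction, $\varphi_{\dot\pi}$ preserves the order and has inverse $\varphi_{\dot\pi^{-1}}$. Karagila's group is the group generated by these maps.

An *excellent support* is a sequence $\dot H=\langle\dot H_\alpha:\alpha<\delta\rangle$ with $\Vdash_\alpha\dot H_\alpha\in\dot{\mathcal F}_\alpha$ for all $\alpha$, and $\Vdash_\alpha\dot H_\alpha=\dot{\mathcal G}_\alpha$ for all but finitely many $\alpha$. Let $\dot H(p)$ be the group generated by the $\varphi_{\dot\pi}$, at all coordinates $\alpha$, for which $p\Vdash\dot\pi\in\dot H_\alpha$.

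A name $\dot x$ is *respected* if, for every $p$ in some predense set, there is an excellent support $\dot H$ such that
$$p\Vdash\varphi\dot x=\dot x\quad\text{for all }\varphi\in\dot H(p).$$
Let $\mathsf{IS}_\delta$ be the class of hereditarily respected names. A *symmetric iteration* satisfies (I) and, for all $\alpha<\delta$:

**(T)** $\Vdash_\alpha$ "$\dot S_\alpha$ is tenacious".

**(R)** The names making up $\dot S_\alpha$ belong to $\mathsf{IS}_\alpha$.

*Remark.* This is the working definition of "respected" in [K, Proposition 4.9]. Definition 4.5 there allows supports made of $P_\delta$-names. As in the proof of that proposition, the witnessing conditions must be understood to decide the support to be an excellent one. Otherwise, in Cohen's system, the condition $1$ and the pointwise stabilizer of a generically chosen initial segment of $\omega$ would make every name respected.

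**Theorem A** ([K, Theorems 5.2, 5.5, 5.6, 5.11, 7.7, 7.8]). *Let $G$ be generic for a symmetric iteration of length $\delta$. Put $M_\alpha=\{\dot x^G:\dot x\in\mathsf{IS}_\alpha\}$ and $S_\alpha=\dot S_\alpha^G$.*

1. *Each $M_\alpha$ is a transitive model of ZF, and $V=M_0\subseteq M_\alpha\subseteq M_\beta\subseteq V[G_\beta]$ for $\alpha\le\beta\le\delta$.*
2. *$M_{\alpha+1}=M_\alpha[G(\alpha)]_{S_\alpha}$ for all $\alpha<\delta$.*
3. *$\mathsf{IS}_\delta$ is closed under Karagila's group and, up to forced equality, under mixing. The relation $\Vdash^{\mathsf{IS}}$, obtained by restricting the usual forcing clauses to $\mathsf{IS}_\delta$, satisfies the forcing theorem for $M_\delta$ and the symmetry lemma.*
4. *Let $S\in M_\delta$ be a tenacious system, with generic $c$ over $V[G]$. After shrinking the groups to an excellent support and restricting the filters, which changes no $M_\alpha$, one can append a name for $S$ and obtain a symmetric iteration of length $\delta+1$ for which $G*c$ is generic.*

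## 3. The tower of models

Fix a generic $G$ and write $S_\alpha=(Q_\alpha,\mathcal G_\alpha,\mathcal F_\alpha)$. In $V[G]$ form the direct sum
$$\Gamma=\bigoplus_{\alpha<\delta}\mathcal G_\alpha ,$$
whose elements have finitely many nonidentity coordinates. Call a subgroup $H=\bigoplus H_\alpha$ *basic* if $H_\alpha\in\mathcal F_\alpha$ for all $\alpha$ and $H_\alpha=\mathcal G_\alpha$ for all but finitely many $\alpha$. Basic groups are closed under finite intersections and conjugation, since both are computed coordinatewise.

**Lemma 1.** *For every $g\in\Gamma$ there is a generic filter $gG$ with coordinates $g_\alpha[G(\alpha)]$. It gives each $\dot S_\alpha$ the value $S_\alpha$, and $V[(gG)_\alpha]=V[G_\alpha]$ for all $\alpha\le\delta$. Moreover, $\varphi_{\dot\pi}[G]=gG$, where $g$ is $\dot\pi^G$ at the coordinate of $\dot\pi$ and the identity elsewhere.*

*Proof.* Let $\varphi=\varphi_{\dot\pi}$ be elementary at $\alpha$. It restricts to a ground model automorphism of each $P_\beta$, so $\varphi[G]$ is generic and generates the same extensions as $G$. For every name $\tau$,
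$$(\varphi\tau)^{\varphi[G]}=\tau^G.\tag{1}$$
Taking $\tau=\dot S_\beta$ and using (I), we see that the systems are unchanged. Taking $\tau=p(\beta)$, we see that the coordinates $\beta>\alpha$ of the generic are unchanged. Coordinates below $\alpha$ are untouched, and coordinate $\alpha$ is moved by $\dot\pi^G$. For general $g$, move one coordinate at a time. ∎

Thus $\Gamma$ acts on a set of generic filters, all of which have the same $\Gamma$ and the same basic groups.

**Definition.** A set $x\in V[G]$ is *supported* if there are a name $\dot x\in V$ and a basic $H$ such that
$$\dot x^{hG}=x\quad\text{for all }h\in H.$$
We then say that $(\dot x,H)$ supports $x$. Let $N(G)$ be the class of hereditarily supported sets. Put $N_\alpha=N(G_\alpha)$, computed for the iteration of length $\alpha$.

Members of $V$ are supported, and so is $\langle S_\alpha:\alpha<\delta\rangle$. A set supported at one stage is supported at later stages: pad $H$ with full groups. So the $N_\alpha$ are transitive and increasing, and $V=N_0\subseteq N_\alpha\subseteq V[G_\alpha]$.

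**Lemma 2.** *Let $a$ be a finite tuple of supported sets and let $H$ be basic. Suppose that, for every $h\in H$, the set $x$ is the unique solution in $V[G]$ of $\psi(x,a,hG)$. Then $x$ is supported.*

We call this an *invariant definition* of $x$.

*Proof.* Shrink $H$ so that, with suitable names $\dot a$, it supports each entry of $a$. Let $\dot x$ name the unique solution of $\psi(x,\dot a,\dot G)$ if there is one, and $\varnothing$ otherwise. Since $V[hG]=V[G]$, the pair $(\dot x,H)$ supports $x$. ∎

For the rest of this section assume, besides (I), only that each system belongs to the model it is to extend:

**(N)** $\Vdash_\alpha\dot S_\alpha\in N(\dot G_\alpha)$ for all $\alpha<\delta$.

Lemma 6 will show that (R) implies (N). Under (N), every $g\in\Gamma$ and every basic $H$ is supported. Indeed, each is definable from the sequence of systems and finitely many members of the $N_\alpha$.

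**Lemma 3.** *For $g\in\Gamma$, the filters $G$ and $gG$ have the same supported sets. Hence $N(gG)=N(G)$.*

*Proof.* Suppose $(\dot x,H)$ supports $x$ with respect to $gG$. Then $x=\dot x^{g(hG)}$ for all $h$ in the basic group $g^{-1}Hg$. Since $g$ is supported, this is an invariant definition with respect to $G$. For the converse, exchange $G$ and $gG$. ∎

**Proposition 4.** *$N=N(G)$ satisfies ZF.*

*Proof.* Extensionality, Foundation and Infinity hold because $N$ is transitive and contains $V$. Let $a,b\in N$. Consider $\{a,b\}$, $\bigcup a$, $\mathcal P(a)\cap N$, any subset of $a$ definable over $N$, and the image of $a$ under any function definable over $N$, with parameters allowed.

Each is a set in $V[G]$ and a subset of $N$. Each has an invariant definition, because by Lemma 3 the same formula defines $N$ from every $gG$. So each belongs to $N$. ∎

**Proposition 5.** *$N_{\alpha+1}=N_\alpha[G(\alpha)]_{S_\alpha}$.*

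*Proof.* Write $M=N_\alpha$, $c=G(\alpha)$ and $S_\alpha=S=(Q,\mathcal G,\mathcal F)$.

If $\tau\in\mathsf{HS}^M$ is fixed by $K\in\mathcal F$, then $\tau^c=\tau^{k[c]}$ for all $k\in K$. Since $\tau$ is supported, this defines $\tau^c$ invariantly at stage $\alpha+1$. As $M[c]_S$ is transitive, it is contained in $N_{\alpha+1}$.

Conversely, let $x\in N_{\alpha+1}$ be supported by $(\dot x,H\times K)$, where $H$ is basic at stage $\alpha$ and $K\in\mathcal F$. By $\in$-induction assume $x\subseteq M[c]_S$. Then $x\subseteq\{\sigma^c:\sigma\in B\}$, where $B\in M$ is the $\mathcal G$-invariant set of names in $\mathsf{HS}^M$ below some name rank.

For a $P_\alpha$-generic $G'$, let $\dot x/G'$ be the usual quotient name, so that $(\dot x/G')^{d}=\dot x^{G'*d}$ for generic $d$. In $V[G_\alpha]$ put
$$X=\{k(\dot x/hG_\alpha):h\in H,\ k\in K\},$$
$$\tau=\{(q,\sigma)\in Q\times B:\ q\Vdash_Q\sigma\in\xi\text{ for some }\xi\in X\}.$$
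Every member of $X$ has value $x$ under $c$, since
$$\bigl(k(\dot x/hG_\alpha)\bigr)^c=\dot x^{hG_\alpha*k^{-1}[c]}=x.$$
Hence $\tau^c=x$ by the forcing theorem.

Replacing $G_\alpha$ by $hG_\alpha$ with $h\in H$ changes neither $X$ nor $\tau$. So $\tau$ is supported at stage $\alpha$, and $\tau\subseteq M$ gives $\tau\in M$. Finally, $X$ and $B$ are $K$-invariant, so $K$ fixes $\tau$. Thus $\tau\in\mathsf{HS}^M$. ∎

## 4. Karagila's names

For an excellent support $\dot H$, write $\dot H^G=\bigoplus\dot H_\alpha^G$. By mixing, every basic group has this form.

**Lemma 6.** *Under (I), the value of a respected name is supported. Hence $M_\alpha\subseteq N_\alpha$, and (R) implies (N).*

*Proof.* Take $p\in G$ and $\dot H$ witnessing that $\dot x$ is respected. Given $h\in\dot H^G$, choose for each nonidentity $h_\alpha$ a $P_\alpha$-name forced to lie in $\dot H_\alpha$. Apply the corresponding elementary automorphisms from the highest coordinate down, so that each name is still evaluated by $G_\alpha$. This gives $\varphi\in\dot H(p)$ with $\varphi[G]=hG$. By (1), $\dot x^{hG}=(\varphi^{-1}\dot x)^G=\dot x^G$. The inclusion follows because $M_\alpha$ is transitive. ∎

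Now assume (I), (N) and (T). Tenacity is used only in the next lemma, which replaces [K, Theorem 4.8].

**Lemma 7.** *Suppose $p$ forces that the value of $\dot x$ is supported, and $\dot H$ is an excellent support. There are $q\le p$ and an excellent support $\dot K$, forced to be contained in $\dot H$, such that for every generic $G\ni q$ and every $h\in\dot K^G$,*
$$q\in hG,\qquad \dot K^{hG}=\dot K^G,\qquad \dot x^{hG}=\dot x^G.\tag{2}$$

*Proof.* Use induction on $\delta$. Strengthen $p$ and shrink $\dot H$ so that, for a fixed name $\dot y$, the pair $(\dot y,\dot H^G)$ supports $\dot x^G$ whenever $p\in G$. The last clause of (2) now follows from the first, since $p\in G\cap hG$ gives $\dot x^{hG}=\dot y^{hG}=\dot x^G$. It remains to arrange the first two clauses.

The case $\delta=0$ is trivial. If $\delta$ is a limit, $p$ and $\dot H$ are trivial from some $\alpha<\delta$ on. Apply the induction hypothesis at $\alpha$, with the empty name, and pad the result with trivial conditions and full groups.

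Let $\delta=\alpha+1$. By (T), choose $P_\alpha$-names $\dot s,\dot L$ with
$$\Vdash_\alpha\ \dot s\le p(\alpha),\quad \dot L\in\dot{\mathcal F}_\alpha,\quad \dot L\subseteq\dot H_\alpha,\quad \dot L\text{ fixes }\dot s.$$
By (N), the pair $(\dot s,\dot L)$ is forced to be supported at stage $\alpha$. Apply the induction hypothesis to this pair, $p{\restriction}\alpha$ and $\dot H{\restriction}\alpha$, obtaining $r$ and $\dot J$. Put $q=r^\frown\dot s$ and $\dot K=\dot J^\frown\dot L$.

If $q\in G$ and $h\in\dot K^G$, then $(hG)_\alpha$ contains $r$ and gives $\dot J,\dot s,\dot L$ their old values. Also $h_\alpha$ fixes $\dot s^G$, so $\dot s^G\in h_\alpha[G(\alpha)]$. This proves both clauses. ∎

**Proposition 8.** *A name is respected if and only if its value is forced to be supported. Moreover $M_\delta=N_\delta$, and every name forced to lie in $N(\dot G)$ is forced equal to a member of $\mathsf{IS}_\delta$.*

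*Proof.* One implication is Lemma 6. If the value of $\dot x$ is forced to be supported, densely many $q$ have a $\dot K$ satisfying (2). Fix such a pair and $G\ni q$, and let $O=\{hG:h\in\dot K^G\}$. Every filter in $O$ contains $q$ and gives $\dot K$ the same value.

By Lemma 1, the generators of $\dot K(q)$, which are closed under inverses, therefore map $O$ into itself. Since $\dot x$ has constant value on $O$, (1) gives $(\varphi\dot x)^G=\dot x^G$ for all $\varphi\in\dot K(q)$. So $\dot x$ is respected.

For arbitrary names, define recursively
$$\dot x^*=\{(p,\dot y^*):\ \dot y\text{ appears in }\dot x\text{ and }p\Vdash\dot y\in\dot x\in N(\dot G)\}.$$
By induction, for every generic $G$, the value $(\dot x^*)^G$ is $\dot x^G$ if $\dot x^G\in N(G)$, and is $\varnothing$ otherwise. So all starred names are respected. Only starred names appear in them, so they belong to $\mathsf{IS}_\delta$. ∎

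**Proof of Theorem A.** By Lemma 6 and Proposition 8, (N) holds and $M_\alpha=N_\alpha$ for all $\alpha$. Parts 1 and 2 now follow from Propositions 4 and 5.

*Part 3.* Closure under automorphisms follows from (1), Lemma 3 and Proposition 8. A mixture of names in $\mathsf{IS}_\delta$ is forced to lie in $N(\dot G)$, so Proposition 8 applies to it. Since $\mathsf{IS}_\delta$ names exactly the members of $N(G)$ for every $G$, induction on formulas gives
$$p\Vdash^{\mathsf{IS}}\psi\iff p\Vdash\psi^{N(\dot G)}.$$
This yields the forcing theorem and, with (1) and Lemma 3, the symmetry lemma.

*Part 4.* By mixing with the trivial system, choose a name $\dot S$ for $S$ that is forced to be a tenacious system in $N(\dot G)$. By Lemma 7 and density, take $q\in G$ and $\dot K$ satisfying (2) for $\dot S$. Define names by cases:

- $\dot L_\beta$ is $\dot K_\beta$ if $q{\restriction}\beta\in\dot G_\beta$, and $\dot{\mathcal G}_\beta$ otherwise.
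- For $\beta<\delta$, $\dot S'_\beta=(\dot Q_\beta,\dot L_\beta,\{H\in\dot{\mathcal F}_\beta:H\subseteq\dot L_\beta\})$.
- $\dot S'_\delta$ is $\dot S$ if $q\in\dot G$, and the trivial system otherwise.

We check (I) for these systems. Let $\alpha<\beta\le\delta$, let $\varphi=\varphi_{\dot\pi}$ with $\Vdash_\alpha\dot\pi\in\dot L_\alpha$, and let $G'$ be $P_\beta$-generic. By (1), we must show that $G'$ and $\varphi[G']$ give $\dot S'_\beta$ the same value.

If $q{\restriction}\beta\in G'$, extend $G'$ to a generic containing $q$. Then (2) shows that $q{\restriction}\beta\in\varphi[G']$ and that the value is unchanged. If $q{\restriction}\beta\notin G'$, the same argument for $\varphi^{-1}$ shows that $q{\restriction}\beta\notin\varphi[G']$. Both filters then give the old system, or both give the trivial one.

For any generic, the new basic groups up to stage $\delta$ are the old ones contained in the basic group named by $\dot L$. So the supported sets are unchanged, and (N) holds. Clearly (T) holds. Replacing the names by their starred versions gives (R). Genericity of $G*c$ is the usual two-step iteration theorem. ∎

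Tenacity of $S$ served only to satisfy (T) at the last step. Without it, Propositions 4 and 5 still apply to the extended iteration.

## 5. The preservation theorems

Call a symmetric iteration *homogeneous* if it is forced, for each $\alpha$, that any two conditions of $Q_\alpha$ can be made compatible by a member of $\mathcal G_\alpha$.

**Lemma 9.** *Suppose the iteration is homogeneous.*

*(a) If $p{\restriction}\beta\in G_\beta$, then $p\in gG$ for some $g\in\Gamma$ that is the identity below $\beta$.*

*(b) If $\delta$ is a limit, $x\in N_\delta$, and $x\subseteq N_\alpha$ for some $\alpha<\delta$, then $x\in N_\beta$ for some $\beta<\delta$.*

*Proof.* (a) By homogeneity and genericity, every condition of $Q_\gamma$ belongs to a translate of $G(\gamma)$. Go upward through the finite support of $p$ from $\beta$ on, choosing $g_\gamma$ so that $g_\gamma[G(\gamma)]$ contains the value of $p(\gamma)$. That value depends only on the coordinates already chosen.

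(b) Let $(\dot x,H)$ support $x$. Choose $\beta\in[\alpha,\delta)$ with $H_\gamma=\mathcal G_\gamma$ for all $\gamma\ge\beta$. Then
$$x=\{\dot y^{G_\beta}:\ \dot y\text{ is a }P_\beta\text{-name and }\exists p\,(p{\restriction}\beta\in G_\beta\wedge p\Vdash\dot y\in\dot x)\}.$$
The inclusion $\subseteq$ is the forcing theorem. For $\supseteq$, take $g$ from (a). Then $g\in H$, so $\dot y^{G}=\dot y^{gG}\in\dot x^{gG}=x$.

The same equation holds for each $hG$ with $h\in H$. It is therefore an invariant definition at stage $\beta$. ∎

**Theorem B** ([K, Theorems 9.1, 9.2]). *Suppose the iteration is homogeneous.*

1. *If no step from $N_\gamma$ to $N_{\gamma+1}$, for $\alpha\le\gamma<\delta$, adds sets of rank $<\eta$, then $N_\delta$ and $N_\alpha$ have the same sets of rank $<\eta$.*
2. *Suppose the iteration is definable of length $\mathrm{Ord}$, and $G$ meets all definable dense classes. If for each $\eta$ the successor steps eventually stop adding sets of rank $<\eta$, then $N=\bigcup_\alpha N_\alpha$ satisfies ZF.*

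*Proof.* For part 1, use induction on $\delta$. Only limits need attention. A counterexample of least rank is a subset of $N_\alpha$. By Lemma 9(b) it appears at an earlier stage, a contradiction.

For part 2, first note that by part 1 the members of $N$ of rank $<\eta$ form a set in $N$, for every $\eta$. As $N$ is the union of a chain of transitive ZF models, it suffices to prove Separation and to bound the ranks of witnesses for Collection.

Define $\Vdash^{\mathsf{IS}}$ on $\bigcup_\alpha\mathsf{IS}_\alpha$ by the usual recursion on formulas. Atomic formulas are decided by set forcing, and $G$ meets the dense class deciding each formula. So the usual induction gives definability and the truth lemma.

Every $gG$ is the image of $G$ under a definable automorphism, hence generic, and it gives the same $N$ by Lemma 3. Lemma 9(a) therefore shows that, for $\dot a\in\mathsf{IS}_\alpha$,
$$N\models\psi(\dot a^G)\iff\exists p\,\bigl(p{\restriction}\alpha\in G_\alpha\wedge p\Vdash^{\mathsf{IS}}\psi(\dot a)\bigr).$$
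The same holds for every $gG$. Thus the class $\{a\in N_\alpha:N\models\psi(a)\}$ is invariantly definable in $V[G_\alpha]$, and Lemma 2 gives Separation.

It also follows that, on a set $a\in N_\alpha$, the function giving the least rank of a witness in $N$ to a fixed formula with parameters in $N_\alpha$ is definable in $V[G_\alpha]$. Replacement there bounds it. ∎

## 6. Kinna–Wagner principles

The principle $\mathsf{KWP}_n$ says that every set injects into $\mathcal P^n(\eta)$ for some ordinal $\eta$. We use Monro's construction [M], as in [K, §10]; see also [S].

Start with $A_0=\omega$. Let $Q_n$ consist of the finite partial functions $\omega\times A_n\to2$. Let $\mathcal G_n$ be the finitary permutations of $\omega$, acting on the first coordinate. Let $\mathcal F_n$ consist of the pointwise stabilizers $\operatorname{fix}(E)$ of finite sets $E\subseteq\omega$. The generic $G(n)$ has $\omega$ distinct *rows*, each a function $A_n\to2$. Let $A_{n+1}$ be the set of these rows.

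Moving the generic only re-enumerates the rows. So, inductively, (I) holds, and $A_{n+1}\in N_{n+1}$ by Lemma 2. The systems are tenacious and homogeneous. With starred names they form a symmetric iteration of length $\omega$.

**Theorem C** ([K, Theorem 10.5]). *$N_{n+1}\models\mathsf{KWP}_{n+1}\wedge\neg\mathsf{KWP}_n$ for every $n$, and every $\mathsf{KWP}_n$ fails in $N_\omega$.*

The first ingredient is Monro's stabilization phenomenon.

**Lemma 10.** *If $x\in N_\omega$ and $x\subseteq N_n$, then $x\in N_{n+1}$.*

*Proof.* By Lemma 9(b) and downward induction, it suffices to treat $x\in N_{n+2}$, for all $n$. Let $(\dot x,H)$ support $x$ at that stage, with $H_n=H_{n+1}=\operatorname{fix}(E)$. Let $a_i$ and $b_j$ be the rows of $G(n)$ and $G(n+1)$. Put $e(j,i)=b_j(a_i)$ for $i,j\in E$.

For a finite partial $f:\omega\times\omega\to2$, let $\dot q_f$ name the condition $(j,a_i)\mapsto f(j,i)$. The conditions $p^\frown\dot q_f$ are dense in $P_{n+2}$. With $\dot y$ ranging over $P_n$-names, we claim that
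$$x=\{\dot y^{G}:\ p^\frown\dot q_f\Vdash\dot y\in\dot x\text{ for some }p\in G_{n+1}\text{ and some }f\text{ compatible with }e\}.$$
The inclusion $\subseteq$ is the forcing theorem. For $\supseteq$, it suffices to find $h\in H$, trivial below $n$, with $p^\frown\dot q_f\in hG$.

By genericity, infinitely many $a\in A_{n+1}$ extend any given finite partial function and have any prescribed values $b_j(a)$ for $j\in E$. So some $h_n\in\operatorname{fix}(E)$ produces rows $a'_i$ that still satisfy $p(n)^G$ and have $b_j(a'_i)=f(j,i)$ whenever $j\in E$ and $f(j,i)$ is defined. For $i\in E$ this uses compatibility with $e$.

Next, infinitely many $b_j$ extend any given finite partial function. So some $h_{n+1}\in\operatorname{fix}(E)$ meets the requirements of $f$ with $j\notin E$. This proves the claim.

Moving $G$ by $H$ does not change $e$. The claim therefore defines $x$ invariantly at stage $n+1$. ∎

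The second ingredient replaces the appeal in [K] to the support analysis of Halpern and Lévy [HL]. It uses their continuity idea, but needs no least supports.

**Lemma 11.** *In $N_{n+1}$, every set $X$ injects into $\mathcal P(Y)$ for some $Y\in N_n$.*

*Proof.* Let $c=G(n)$, let $O$ be its $\mathcal G_n$-orbit, and write $d_i$ for the $i$th row of $d\in O$. By Proposition 5, choose a set $T\in N_n$ of hereditarily symmetric names with $X\subseteq\{\tau^c:\tau\in T\}$. Put $Y=Q_n\times T$ and, for $x\in X$,
$$t(x)=\{(q,\tau)\in Y:\ \exists d\in O\ (q\in d\wedge\tau^d=x)\}.$$
By Lemma 2, each $t(x)$ and the function $t$ belong to $N_{n+1}$. We show that $t$ is injective.

Suppose $t(x)=t(y)$, where $x=\tau^c$, $\tau\in T$, and $\operatorname{fix}(E)$ fixes $\tau$. For $d\in O$, the value $\tau^d$ depends only on the rows $d_i$ with $i\in E$.

Every $q\in c$ belongs to some $d\in O$ with $\tau^d=y$, since $(q,\tau)\in t(x)$. Once $q$ distinguishes the rows indexed by $E$, an equality $d_i=c_j$ with $i,j\in E$ implies $i=j$. Since $c$ is a filter and $E$ has finitely many subsets, there is a single $I\subseteq E$ such that every $q\in c$ belongs to some $d\in O$ satisfying
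$$\tau^d=y,\qquad\text{and for }i,j\in E:\quad d_i=c_j\iff i=j\in I.\tag{3}$$
Fix one $\rho[c]\in O$ satisfying (3). Put $\sigma=\rho^{-1}\tau$ and $F=\rho^{-1}[E]$. Then $\sigma^c=y$, the group $\operatorname{fix}(F)$ fixes $\sigma$, and $E\cap F=I$.

If $x\ne y$, take $q\in c$ forcing $\tau\ne\sigma$. Extend it within $c$ so that its domain is a rectangle $R\times B$ with $E\cup F\subseteq R$, and its rows are distinct. Take $d\ni q$ satisfying (3). For $i\in E\setminus I$ write $d_i=c_{k(i)}$. Then $k(i)\ne i$ by (3), and so $k(i)\notin R$ because the rows of $q$ are distinct.

Obtain $c'$ from $c$ by swapping rows $i$ and $k(i)$ for each $i\in E\setminus I$. The filter $c'$ contains $q$, agrees with $d$ on the rows in $E$, and agrees with $c$ on the rows in $F$. Hence $\tau^{c'}=y=\sigma^{c'}$, contradicting the choice of $q$. ∎

**Proof of Theorem C.** The model $N_0=V$ satisfies $\mathsf{KWP}_0$. By Lemma 11 and induction, $N_n\models\mathsf{KWP}_n$ for all $n$.

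By Lemma 10 and induction, $\mathcal P^n(\eta)^{N_\omega}\subseteq N_n$ for all $\eta$. Let $b\subseteq A_{n+1}$ be the set whose characteristic function is the first row of $G(n+1)$. By genericity, $b\in N_{n+2}\setminus N_{n+1}$.

If $f\in N_{n+1}$ injected $A_{n+1}$ into some $\mathcal P^n(\eta)$, then $f[b]\subseteq N_n$. Lemma 10 would give $f[b]\in N_{n+1}$, hence $b\in N_{n+1}$. So $\mathsf{KWP}_n$ fails in $N_{n+1}$.

If $\mathsf{KWP}_n$ held in $N_\omega$, the membership relation on the transitive closure of $\{b\}$ would have a copy in $N_\omega$ on a subset of some $\mathcal P^n(\eta)$. By Lemma 10 this copy lies in $N_{n+1}$. Its Mostowski collapse again gives $b\in N_{n+1}$, a contradiction. ∎

## References

[G] S. Grigorieff, *Intermediate submodels and generic extensions in set theory*, Ann. of Math. 101 (1975), 447–490.

[HL] J. D. Halpern and A. Lévy, *The Boolean prime ideal theorem does not imply the axiom of choice*, Proc. Sympos. Pure Math. XIII, Part I (1971), 83–134.

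[HaS] Y. Hayut and A. Shani, *Intermediate models with deep failure of choice*, arXiv:2407.02033.

[HoS] P. Holy and J. Schilhan, *The ordering principle and dependent choice*, arXiv:2504.02744.

[K] A. Karagila, *Iterating symmetric extensions*, J. Symb. Log. 84 (2019), 123–159; arXiv:1606.06718. Numbering follows the version dated October 26, 2018.

[KS] A. Karagila and J. Schilhan, *Towards a theory of symmetric extensions*, arXiv:2602.17338.

[M] G. P. Monro, *Models of ZF with the same sets of sets of ordinals*, Fund. Math. 80 (1973), 105–110.

[S] A. Shani, *Borel reducibility and symmetric models*, arXiv:1810.06722.
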